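\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
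\newcommand{\D}{\mathrm D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\LB}{\lambda_{\mathrm B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\bar Z}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Eventual regularity and decay to equilibrium for\\ energy-reaction-diffusion systems with general mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reaction-diffusion systems coupled to a heat equation through a full Onsager matrix, so that cross diffusion and the Soret and Dufour effects are all present. The mobility has to satisfy a lower bound but no upper bound, and the reactions, which are in detailed balance, may have any order. In dimensions $d\le5$ we construct global dissipative solutions for all data of finite entropy. The main result is that, in the absence of boundary equilibria, every such solution becomes classical after a finite time and converges to the thermodynamic equilibrium in $C^2$ at the rate of the linearized system. We also prove weak-strong uniqueness for mobilities comparable to a scalar multiple of the inverse Hessian of the entropy.

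The key step is a regularity criterion for general Onsager systems in any dimension: a solution with small relative entropy is classical after a short time. It needs neither a maximum principle nor a local entropy balance.
\end{abstract}

\noindent MSC: 35K51, 35K57, 35B40, 35B65, 80A19.

\section{Introduction}

This paper describes the long-time behavior of reaction-diffusion systems that are coupled to heat conduction by a full Onsager matrix. In terms of the state $Z=(u,e)$, which consists of the densities $u=(u_1,\dots,u_I)$ and the internal energy $e$, these systems read
\begin{equation}\label{eq:sys}
\partial_tZ=-\dv\big(\M(Z)\nabla \D S(Z)\big)+R(Z).
\end{equation}
The entropy density $S$ is strictly concave, the mobility $\M$ is symmetric and positive definite, and the reactions $R$ produce entropy. Such systems were derived as gradient flows in \cite{Mie11} and by Haskovec, Hittmeir, Markowich and Mielke \cite{HHMM}. Thermodynamics predicts that solutions relax to the maximizer of the entropy. In \cite{HHMM} this was proved for two bipolar models in which $\M$ is a constant multiple of $(-\D^2S)^{-1}$. For that choice the system is semilinear, all components have the same diffusivity, and the maximum principle applies.

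For a general mobility the system is strongly coupled, and much less is known. Mielke and Mittnenzweig \cite{MM18} proved entropy entropy-production estimates for general reaction networks. These give decay provided that suitable solutions exist. Fischer, Hopf, Kniely and Mielke \cite{FHKM} constructed weak and renormalized solutions when $\M$ is the sum of a diagonal matrix and a particular matrix of rank one, chosen so that the energy flux is a multiple of $\nabla e$. Hopf \cite{Hop22} proved weak-strong uniqueness and, for a specific model, exponential decay of the entropy. Both works rely on an additional $L^2$ estimate for $e$. They build on the isothermal theory of Fischer \cite{Fis15,Fis17}; see \cite{FT18} for the decay in that setting. Non-diagonal mobilities have been treated for heat-conducting Maxwell--Stefan mixtures, whose densities are bounded \cite{GJ24}, and for a phase-field system \cite{BF26}.

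None of the results for strongly coupled systems just quoted shows that large solutions ever become bounded or smooth. General strongly coupled parabolic systems can form singularities \cite{SJ95}. Partial regularity is known for uniformly parabolic systems \cite{GS82} and for cross-diffusion systems under structural conditions on the entropy and the diffusion matrix \cite{BRZ22}. It is based on local energy estimates. For \eqref{eq:sys} the a priori bounds need not even make the energy flux or the reaction terms integrable.

We show that a complete long-time theory is nevertheless possible (Theorem~\ref{thm:main}). Global solutions exist, and if there are no boundary equilibria, then each of them is classical after a time that depends on the data only through the initial entropy and the conserved quantities. From then on it converges in $C^2$ at the linearized rate. A simple example in three dimensions is given by one species with $S=\ln e+\sqrt e-\LB(u)+\frac u2\ln e$, where $\LB(u)=u\ln u-u+1$:
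\begin{align*}
\partial_tu&=\dv\Big(\M_{11}\nabla\ln\frac u{\sqrt e}-\M_{10}\nabla\frac1\theta\Big)+k\,(e^{\beta/2}-u^\beta),\\
\partial_te&=\dv\Big(\M_{10}\nabla\ln\frac u{\sqrt e}-\M_{00}\nabla\frac1\theta\Big),
\qquad\frac1\theta=\partial_eS(u,e).
\end{align*}
Here the order $\beta\in\mathbb N$ is arbitrary. With $\M_{\rm ref}=\diag\big(u,e^2/(1+u+\sqrt e)\big)$, the smooth mobility only has to be such that $\M_{\rm ref}^{-1/2}\M\M_{\rm ref}^{-1/2}$ is uniformly positive definite and continuous up to $u=0$.

The regularity proof works as follows. Suppose that the entropy of $Z$ relative to a classical solution $\bZ$ is at most $\eps$, and that $\bZ$ is uniformly close to the equilibrium. A truncated relative entropy shows that this persists, and that the dissipation of $Z-\bZ$ is $O(\eps^{1-\tau})$ at some instant within a waiting time $\eps^\tau$. At that instant we add the low frequencies of the truncated difference to $\bZ$ and restart the classical flow. This changes $\bZ$ by $O(\eps^{1/4})$ in a H\"older norm and lowers the relative entropy to $O(\eps^{1+\tau})$. On iteration both the waiting times and the corrections are summable. Hence the relative entropy vanishes after a finite time. Because the comparison solutions stay close to equilibrium, one fixed truncation suffices, and no upper bound on $\M$ or $R$ is needed.

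Eventual regularity goes back to Leray \cite{Ler34}, and the splitting into a regular part and a part of small energy is familiar from the Navier--Stokes equations \cite{Cal90}. The truncation of the relative entropy is due to Fischer \cite{Fis17} and was adapted to cross diffusion in \cite{CJ19,Hop22}. Our entropy entropy-production estimate is proved by compactness, as in \cite{GGH96,MM18}, so its constant is not explicit. We do not treat electrostatic potentials, $x$-dependent coefficients, or the instability of boundary equilibria.

Section~\ref{s:model} introduces the model and the notion of solution and states the main result. Section~\ref{s:reg} proves the regularity criterion for general Onsager systems. Section~\ref{s:glob} treats global existence, weak-strong uniqueness and convergence to equilibrium. Two auxiliary existence results are proved in the Appendix.

\section{Non-isothermal systems with general mobility}\label{s:model}

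Throughout, $\Omega\subset\R^d$ is a bounded connected domain with smooth boundary and $|\Omega|=1$. We impose no-flux boundary conditions. Since $\M\,\D^2S$ is invertible, these read $\partial_\nu Z=0$ for classical solutions. Here a \emph{classical solution} is $C^1$ in $(t,x)$ and $C^2$ in $x$, up to the boundary. The symbol $\D$ denotes derivatives in $Z$. We write $\lesssim$ and $\simeq$ for inequalities up to constants, and a dot includes the contraction over the space index.

\subsection{The model}

Let $\cO={]0,\infty[}^{I+1}$ and $\hO=[0,\infty[^I\times{]0,\infty[}$. The energy component carries the index $0$. As in \cite[Sect.~4.3]{HHMM} we take
\[
S(u,e)=\hat s(e)-\sum_{i=1}^I\big(\LB(u_i)-u_i\ln w_i(e)\big),\qquad w_i(e)=C_ie^{b_i},\quad C_i>0,\quad 0<b_i<1 .
\]
\begin{itemize}
\item[(A1)] The function $\hat s$ is smooth, $\hat s'(\infty)=0$, and $-e^2\hat s''(e)\simeq1+e^\sigma$ for some $\sigma\in[0,1[$.
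\end{itemize}
Examples are $\hat s=c_0\ln e+c_1e^\sigma$ with $c_0,c_1>0$, and $\hat s=c_0\ln e$ with $\sigma=0$. Integration gives $e\hat s'(e)\simeq1+e^\sigma$. Put
\[
N=1+|u|+e^\sigma,\qquad\gamma=-\hat s''(e)+\sum_ib_i(1-b_i)\frac{u_i}{e^2}\simeq\frac N{e^2},
\]
and define the matrix $L=L(Z)$ by $(Lz)_i=(z_i-b_iu_iz_0/e)/\sqrt{u_i}$ and $(Lz)_0=\sqrt\gamma\,z_0$. Then
\begin{equation}\label{eq:hess}
\bH:=-\D^2S=L^\top L\simeq\diag\big(1/u_1,\dots,1/u_I,N/e^2\big).
\end{equation}
We describe the mobility by the symmetric matrix $B=L\M L^\top$.
\begin{itemize}
\item[(A2)] The matrix $B$ is smooth on $\cO$ and continuous on $\hO$, and $B\ge\kappa(e)\Id$ with $\kappa(e)=\kappa_0(1+e)^m$, $\kappa_0>0$, $m\ge0$. Moreover $d\le5$ and $m+\sigma>\max\{0,1-2/d\}$.
\item[(A3)] With $\alpha^r,\beta^r\in\mathbb N_0^I$ and positive $k_r\in C^\infty(\cO)\cap C(\hO)$, we have $R_0=0$ and
\[
(R_1,\dots,R_I)=-\sum_rk_r(Z)\Big(\big(\tfrac u{w(e)}\big)^{\alpha^r}-\big(\tfrac u{w(e)}\big)^{\beta^r}\Big)(\alpha^r-\beta^r),
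\]
where the sum is finite.
\end{itemize}
The mobility of \cite{HHMM} is $B=\kappa_0\Id$, and a diagonal $B$ gives species-dependent diffusivities. To any $\M$ satisfying (A2) one may add Fourier's law, that is, a term $k(Z)\theta^2\ge0$ in $\M_{00}$. One may also add positive semidefinite cross terms $u_iu_jm_{ij}(Z)$. In both cases the coefficients can be arbitrary smooth functions on $\hO$. For $d=3$ and $\sigma>1/3$ one can take $m=0$.

\subsection{Steady states, relative entropy and entropy production}

Let $\bS=\operatorname{span}\{\alpha^r-\beta^r\}$ and let $\Pi$ be the orthogonal projection of $\R^{I+1}$ onto $(\bS\times\{0\})^\perp$. The vector $\Pi\int_\Omega Z$ collects the conserved masses and the energy. If $\int_\Omega Z_0\in\cO$, then $S$ has a unique maximizer $Z_*\in\cO$ under the constraint $\Pi Z=\Pi\int_\Omega Z_0$. It satisfies $\ln(u_*/w(e_*))\in\bS^\perp$. We fix such a $Z_*$ and set
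\[
h(Z)=S(Z_*)+\D S(Z_*)\cdot(Z-Z_*)-S(Z),\qquad\mu=\D h(Z).
\]
Then \eqref{eq:sys} becomes
\begin{equation}\label{eq:sys2}
\partial_tZ=\dv(\M\nabla\mu)+R .
\end{equation}
For $b_i<b<1$ Young's inequality gives $b_iu_i\ln e\le b\LB(u_i)+e^{b_i/b}$. Together with (A1) and $\partial_eS(Z_*)>0$ this yields
\begin{equation}\label{eq:hgrowth}
1+h\simeq1+\sum_iu_i\ln^+u_i+e+(1+|u|)\ln^-e .
\end{equation}
In particular, $|Z|\lesssim1+h$ and the sublevel sets of $h$ are compact in $\hO$.

The reactions produce the entropy
\[
Q=-\mu\cdot R=\sum_rk_r\Big(\big(\tfrac uw\big)^{\alpha^r}-\big(\tfrac uw\big)^{\beta^r}\Big)\Big(\ln\big(\tfrac uw\big)^{\alpha^r}-\ln\big(\tfrac uw\big)^{\beta^r}\Big).
\]
We extend $Q$ to a lower semicontinuous function $\hO\to[0,\infty]$. A summand is $0$ if both monomials vanish and $\infty$ if exactly one does. If $Z\in\cO$, $Q(Z)=0$ and $\Pi Z=\Pi Z_*$, then $\mu\cdot(Z-Z_*)=0$ and so $Z=Z_*$. Points of $\hO\setminus\cO$ with $Q(Z)=0$ and $\Pi Z=\Pi Z_*$ are called \emph{boundary equilibria}. We let $\cH_{\rm b}\in{]0,\infty]}$ be the infimum of $h$ over these points. Thus $\cH_{\rm b}=\infty$ if there are none.

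Let $Y=(\sqrt{u_1},\dots,\sqrt{u_I},\ln e)$. The components of $X=L\nabla Z$ are
\begin{equation}\label{eq:X}
X_i=2\nabla\sqrt{u_i}-b_i\sqrt{u_i}\,\nabla\ln e,\qquad X_0=e\sqrt\gamma\,\nabla\ln e .
\end{equation}
These formulas define $X$ for every $Z:\Omega\to\hO$ with $Y\in H^1(\Omega)$, and
\[
|X|^2\simeq\sum_i|\nabla\sqrt{u_i}|^2+N|\nabla\ln e|^2 .
\]
The flux is $\M\nabla\mu=L^{-1}BX$. The relative entropy and the entropy production are
\[
\cH(Z)=\int_\Omega h(Z)\dd x,\qquad\cP(Z)=\int_\Omega(P+Q)\dd x,\qquad P=X\cdot BX .
\]
Finally let $G=1+\sum_i\sqrt{u_i}+(1+\ln^2e)^{1/2}+e^{(m+\sigma)/2}$ and $q=\max\{3,2/(m+\sigma)\}$. By \eqref{eq:hgrowth}, \eqref{eq:X} and (A2),
\begin{equation}\label{eq:G}
|\nabla G(Z)|^2\lesssim\kappa(e)|X|^2\le P,\qquad h\lesssim G^q,\qquad H^1(\Omega)\subset L^{q'}(\Omega)\ \text{ for some }q'>q .
\end{equation}
This is the only place where the conditions on $d$ and $m+\sigma$ are used. Truncating $G$ shows that $G(Z)\in H^1(\Omega)$ whenever $P$ is integrable.

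\subsection{Solutions and main result}

For a function $\eta(t,x,Z)$, classical solutions of \eqref{eq:sys2} satisfy $\frac{\mathrm d}{\mathrm dt}\int_\Omega\eta=-\int_\Omega\cD_\eta$, where
\begin{equation}\label{eq:D}
\cD_\eta=\nabla\big(\D\eta(t,x,Z)\big)\cdot\M\nabla\mu-\partial_t\eta-\D\eta\cdot R .
\end{equation}
A \emph{perturbed entropy} on $[s,t]$ is a function $\eta=ah+\xi$ with $a,\xi\in C^1([s,t]\times\overline\Omega;C^2(\hO))$ and $a>0$, such that $a-1$ and $\xi$ vanish for $Z$ outside a compact subset of $\hO$. Put $E_\eta=L^{-\top}\D^2\eta\,L^{-1}$ and $W_\eta=L^{-\top}\D\nabla_x\eta$. Then
\begin{equation}\label{eq:D2}
\cD_\eta=(E_\eta X+W_\eta)\cdot BX-\partial_t\eta+aQ-(h\,\D a+\D\xi)\cdot R .
\end{equation}
Both $L^{-1}$ and $L^{-\top}\D h$ extend continuously to $\hO$. Hence so do $E_\eta$ and $W_\eta$, and we use \eqref{eq:D2} as the definition of $\cD_\eta$ there. We call $\eta$ \emph{admissible} if $E_\eta y\cdot By\ge0$ for all $y\in\R^{I+1}$. Taking for $y$ an eigenvector of $E_\eta$ shows that admissibility implies $E_\eta\ge0$.

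\begin{definition}\label{def:sol}
Let $\cH(Z_0)<\infty$. A function $Z:[0,\infty[\times\Omega\to\hO$ with $Z(0)=Z_0$ is a \emph{dissipative solution} if $Y\in L^2_{\rm loc}([0,\infty[;H^1)$, $P+Q\in L^1({]0,\infty[}\times\Omega)$, and there is a set $\cT\ni0$ of full measure in $[0,\infty[$ with the following property. For all $s<t$ in $\cT$ we have $\Pi\int_\Omega Z(t)=\Pi Z_*$ and, for every admissible $\eta$,
\begin{equation}\label{eq:sol}
\Big[\int_\Omega\eta(\cdot,x,Z)\dd x\Big]_s^t+\int_s^t\!\!\int_\Omega\cD_\eta\le0 .
\end{equation}
\end{definition}

The choice $\eta=h$ gives the entropy inequality. If that is an equality, then $\eta=h\pm\xi$ with small $\xi$ gives the renormalized form of \eqref{eq:sys2}. In general the renormalized equation holds up to a defect controlled by the excess entropy production. The notion is therefore weaker than those of \cite{Fis15,FHKM}, and close in spirit to \cite{AV02,EL24}.

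Let $\cX=\{v\in C^{2,1/2}(\overline\Omega):\partial_\nu v=0\}$. With a star marking values at $Z_*$, let $\lambda_*$ be the largest number such that
\begin{equation}\label{eq:gap}
\int_\Omega\Big(\nabla(\bH_*z)\cdot\M_*\nabla(\bH_*z)-\bH_*z\cdot\D R_*z\Big)\ge\lambda_*\int_\Omega z\cdot\bH_*z
\quad\text{for all }z\in H^1\text{ with }\Pi\!\int_\Omega z=0 .
\end{equation}
By detailed balance the linearization of \eqref{eq:sys} is self-adjoint for the scalar product on the right-hand side, and $\lambda_*$ is its spectral gap.

\begin{theorem}[Existence, eventual regularity and decay]\label{thm:main}
Assume {\rm(A1)--(A3)}. Let $\cH(Z_0)<\infty$ and $\Pi\int_\Omega Z_0=\Pi Z_*$.
\begin{enumerate}
\item[\rm(i)] There is a dissipative solution with initial value $Z_0$.
\item[\rm(ii)] Assume that the condition number of $B$ is bounded on $\hO$. If there is a classical solution on $[0,T]$ with values in $\cO$ and initial value $Z_0$, then every dissipative solution with initial value $Z_0$ coincides with it on $[0,T]$.
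\item[\rm(iii)] We have $\lambda_*>0$. For every $\cH_0<\cH_{\rm b}$ there are $K,C,T_*>0$, depending only on $\Omega$, the system, $Z_*$ and $\cH_0$, with the following property. Every dissipative solution with $\cH(Z_0)\le\cH_0$ satisfies $\cH(Z(t))\le\exp(-Kt)\cH(Z_0)$ for $t\in\cT$. On $[T_*,\infty[$ it agrees almost everywhere with a classical solution with values in $\cO$, and
\[
\|Z(t)-Z_*\|_{C^{2,1/2}(\overline\Omega)}\le C\exp(-\lambda_*t)\qquad\text{for }t\ge T_* .
\]
\end{enumerate}
\end{theorem}

If there are no boundary equilibria, then (iii) holds for all data of finite entropy. Otherwise it applies from any time in $\cT$ at which the entropy is below $\cH_{\rm b}$.

\section{Regularity near equilibrium for Onsager systems}\label{s:reg}

\subsection{The regularity criterion}

In this section $d$ is arbitrary, and \eqref{eq:sys2} is a general system with $\mu=\D h(Z)$ on a Borel set $\cZ\subset\R^n$ of states. The function $h:\cZ\to[0,\infty[$ is Borel measurable. We write $U_r$ for the open ball of radius $r$ around $Z_*$. The coefficients $\M$ and $R$ only need to be defined near $Z_*$.
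\begin{itemize}
\item[(B1)] For some $\rho>0$ we have $\overline U_{3\rho}\subset\cZ$. On $\overline U_{3\rho}$ the functions $h,\M,R$ are smooth, $\D^2h$ and $\M$ are symmetric and positive definite, and $\D h\cdot R\le0$. The functions $h,\D h,R$ vanish at $Z_*$, and $\inf_{\cZ\setminus U_\rho}h>0$.
\end{itemize}
We consider measurable functions $Z:[0,\infty[\times\Omega\to\cZ$, a set $\cT$ of times of full measure on which $\int_\Omega h(Z)<\infty$, and an integrable entropy production $p(t,x)\ge0$.
\begin{itemize}
\item[(B2)] We have $\varphi(Z)\in L^2_{\rm loc}([0,\infty[;H^1)$ for all $\varphi\in C^1_c(U_{3\rho})$. On $\{Z\in U_{3\rho}\}$, where $\nabla Z$ is thereby defined, $p=\nabla\mu\cdot\M\nabla\mu-\mu\cdot R$.
\item[(B3)] There are $q>2$ with $H^1(\Omega)\subset L^q(\Omega)$ and $C_1>0$ such that for a.e.\ $t$ some $g\in H^1(\Omega)$, $g\ge1$, satisfies
\[
|\nabla g|^2\le C_1p,\qquad h(Z)\le C_1g^q,\qquad g\le C_1\ \text{ on }\{Z\in U_\rho\}.
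\]
\item[(B4)] There is $c_1>0$ such that
\[
\Big[\int_\Omega(h+\xi)\Big]_s^t+\int_s^t\!\!\int_\Omega(p+\cD_\xi)\le0
\]
for all $s<t$ in $\cT$ and all $\xi\in C^1([s,t]\times\overline\Omega;C^2(\R^n))$ that vanish for $Z\notin U_{2\rho}$ and satisfy $|\D^2\xi|\le c_1$.
\end{itemize}
Any renormalized solution that satisfies the entropy inequality between the times in $\cT$ has property (B4), as one sees by adding the two relations. Condition (B3) is a lower bound on the entropy production.

\begin{theorem}[Small entropy implies regularity]\label{thm:eps}
Assume {\rm(B1)--(B4)}. There are $\eps_*,\tau,C>0$, depending only on $\Omega$ and on the coefficients and constants in these assumptions, with the following property. If $t_0\in\cT$ and $\int_\Omega h(Z(t_0))\le\eps$ with $0<\eps\le\eps_*$, then $C\eps^\tau\le1/2$, the function $Z$ agrees with a classical solution at all times $t\in\cT$ with $t\ge t_0+C\eps^\tau$, and
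\[
\|Z(t)-Z_*\|_\cX\le C\eps^{1/4}.
\]
\end{theorem}

\subsection{Stability in relative entropy}

Let $h(Z|\bZ)=h(Z)-h(\bZ)-\D h(\bZ)\cdot(Z-\bZ)$. The first lemma is the usual relative entropy computation. The weight $\vartheta$ will be needed in Section~\ref{ss:wsu}.

\begin{lemma}\label{lem:local}
Let $V\Subset V'$ be bounded, open and convex. Let $h,\M,R$ be smooth near $\overline{V'}$, with $\D^2h$ and $\M$ positive definite there. Let $\bZ$ be a classical solution with values in $V$, let $\vartheta(t,x)>0$ be $C^1$, and let $\varphi(Z)\in L^2(H^1)$ for all $\varphi\in C_c^1(V')$. Fix $\zeta\in C_c^\infty(V')$ with $\zeta=1$ on $V$. Then there is a function $\cN$ with $\int_\Omega\cN=0$ at almost all times such that
\begin{align*}
|\cN|&\le C(1+|\nabla Z|)\,\mathbf 1_{\{Z\in\supp\zeta\}},\\
\cD_{\vartheta h(\cdot|\bZ)}-\cN&\ge c\,|\nabla(Z-\bZ)|^2-C|Z-\bZ|^2\qquad\text{on }\{Z\in V\}.
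\end{align*}
The constants depend on $\bZ$ and $\vartheta$ only through bounds for their $C^1$ norms and for $1/\vartheta$.
\end{lemma}

\begin{proof}
A bar denotes evaluation at $\bZ$. Put $\omega=\vartheta\,\zeta(Z)(\mu-\bar\mu)\in L^2(H^1)$ and
\[
\cN=\omega\cdot(\partial_t\bZ-\bar R)+\nabla\omega\cdot\bar\M\nabla\bar\mu .
\]
Testing the equation for $\bZ$ with $\omega$ gives $\int_\Omega\cN=0$, and the bound on $|\cN|$ is immediate.

Let $\eta=\vartheta h(\cdot|\bZ)$. On $\{Z\in V\}$ we have $\D\eta=\omega$ and
\[
-\partial_t\eta=\vartheta\,\partial_t\bZ\cdot\D^2h(\bZ)(Z-\bZ)-\partial_t\vartheta\,h(Z|\bZ)=\omega\cdot\partial_t\bZ+O(|Z-\bZ|^2).
\]
Therefore
\[
\cD_\eta-\cN=\nabla\omega\cdot\big(\M\nabla(\mu-\bar\mu)+(\M-\bar\M)\nabla\bar\mu\big)-\omega\cdot(R-\bar R)+O(|Z-\bZ|^2).
\]
Moreover $\nabla\omega=\vartheta\nabla(\mu-\bar\mu)+O(|Z-\bZ|)$ and $\nabla(\mu-\bar\mu)=\D^2h(Z)\nabla(Z-\bZ)+O(|Z-\bZ|)$. Young's inequality concludes the proof.
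\end{proof}

We measure the distance from $Z$ to $\bZ$, and its dissipation, by
\begin{align*}
\cE(Z|\bZ)&=\int_{\{Z\in U_\rho\}}|Z-\bZ|^2\dd x+\int_{\{Z\notin U_\rho\}}h(Z)\dd x,\\
\cF(Z|\bZ)&=\int_{\{Z\in U_\rho\}}|\nabla(Z-\bZ)|^2\dd x+\int_{\{Z\notin U_\rho\}}p\dd x .
\end{align*}
Fix $\chi\in C_c^\infty(U_{2\rho})$ with $0\le\chi\le1$ and $\chi=1$ on $U_\rho$. By (B1) and (B2),
\begin{equation}\label{eq:basic}
|\nabla Z|^2\lesssim p\ \text{ on }\{Z\in U_{3\rho}\},\qquad1\lesssim h(Z)\ \text{ on }\{Z\notin U_\rho\}.
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
There are $\delta_1,C_2>0$ with the following property. Let $s<t\le s+1$ be in $\cT$, and let $\bZ$ be a classical solution with $\|\bZ-Z_*\|_\cX\le\delta_1$ throughout $[s,t]$. Then $|\bZ-Z_*|\le\rho/4$ and
\[
\cE(Z(t)|\bZ(t))+\int_s^t\cF(Z|\bZ)\le C_2\,\cE(Z(s)|\bZ(s)).
\]
\end{lemma}

\begin{proof}
Let $\xi=-\chi(Z)\big(h(\bZ)+\D h(\bZ)\cdot(Z-\bZ)\big)$, so that $h+\xi=(1-\chi)h+\chi h(\cdot|\bZ)$. Since $h$ and $\D h$ vanish at $Z_*$, we have $|\xi|+|\D^2\xi|\lesssim\delta_1$. So for small $\delta_1$ this $\xi$ is allowed in (B4), and $\int_\Omega(h+\xi)\simeq\cE$. The equation for $\bZ$ bounds its $C^1$ norm in $(t,x)$.

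Take $\cN$ from Lemma~\ref{lem:local} with $V=U_\rho$, $V'=U_{2\rho}$, $\zeta=\chi$ and $\vartheta=1$. On $\{Z\in U_\rho\}$ we have $p+\cD_\xi=\cD_{h(\cdot|\bZ)}$, so that lemma applies. On $\{Z\notin U_\rho\}$, the bounds \eqref{eq:basic} give
\[
p+\cD_\xi-\cN\ge p-C\delta_1p-C(1+\sqrt p)\ge\tfrac12p-C'h(Z).
\]
Hence $\int_\Omega(p+\cD_\xi)\ge c\,\cF-C\cE$. The claim follows from (B4) and Gronwall's lemma.
\end{proof}

\subsection{Improving the comparison solution}

The next lemma concerns a fixed time at which $\varphi(Z)\in H^1$ for all $\varphi\in C^1_c(U_{3\rho})$ and at which the relations in (B2) and (B3) hold.

\begin{lemma}\label{lem:restart}
There are $l\in\mathbb N$ and $c_3,C_3>0$ with the following property. Let $\|\bZ-Z_*\|_\cX\le\delta_1$, write $\cE=\cE(Z|\bZ)$ and $\cF=\cF(Z|\bZ)$, and assume $\cE\le c_3$. Then
\begin{equation}\label{eq:far}
\int_{\{Z\notin U_\rho\}}h(Z)\dd x\le C_3(\cE+\cF)^{q/2}.
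\end{equation}
Moreover, for every $\Lambda\ge1$ there is $\psi\in\cX$ with
\begin{equation}\label{eq:restart}
\|\psi\|_\cX\le C_3\Lambda^l\cE^{1/2},\qquad
\cE(Z|\bZ+\psi)\le C_3\Big(\frac{\cE+\cF}\Lambda+(\cE+\cF)^{q/2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f:\R^n\to[0,1]$ be smooth with $f=0$ on $U_{\rho/2}$ and $f=1$ outside $U_\rho$. Put $\tilde g=f(Z)+(g-C_1)^+$. Where $Z\in U_\rho\setminus U_{\rho/2}$ we have $|Z-\bZ|\ge\rho/4$, and therefore
\[
|\nabla f(Z)|^2\lesssim|\nabla(Z-\bZ)|^2+|Z-\bZ|^2 .
\]
Elsewhere $\nabla f(Z)=0$. The function $(g-C_1)^+$ vanishes on $\{Z\in U_\rho\}$. Thus (B3) gives $\|\nabla\tilde g\|_{L^2}^2\lesssim\cE+\cF$.

The function $\tilde g$ vanishes on $\{Z\in U_{\rho/2}\}$. The complement of this set has measure at most $C\cE$, which is at most $1/2$ if $c_3$ is small. So the Sobolev--Poincar\'e inequality gives $\|\tilde g\|_{L^q}\lesssim\|\nabla\tilde g\|_{L^2}$. On $\{Z\notin U_\rho\}$ we have $g\le(1+C_1)\tilde g$ and hence $h(Z)\lesssim\tilde g^q$. This proves \eqref{eq:far}.

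Next let $v=\chi(Z)(Z-\bZ)\in H^1$. By \eqref{eq:basic},
\[
\|v\|_{L^2}^2\lesssim\cE,\qquad\|\nabla v\|_{L^2}^2\lesssim\cE+\cF .
\]
Let $\psi$ be the $L^2$ projection of $v$ onto the span of the Neumann eigenfunctions of $-\Delta$ with eigenvalues at most $\Lambda$. Fix an integer $l$ with $2l>3+d/2$. Elliptic regularity gives $\|\psi\|_\cX\lesssim\|\psi\|_{H^{2l}}\lesssim\Lambda^l\|v\|_{L^2}$. Since $v=Z-\bZ$ on $\{Z\in U_\rho\}$,
\[
\int_{\{Z\in U_\rho\}}|Z-\bZ-\psi|^2\le\|v-\psi\|_{L^2}^2\le\Lambda^{-1}\|\nabla v\|_{L^2}^2 .
\]
Adding \eqref{eq:far} and enlarging $C_3$ yields \eqref{eq:restart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Since $q>2$, we can choose $\tau\in{]0,1[}$ with
\[
(1-\tau)\,q/2\ge1+\tau,\qquad2\tau l\le1/4 .
\]
We have $\cE(Z(t_0)|Z_*)\le\eps_0:=C\eps$. Define $\eps_{j+1}=\eps_j^{1+\tau/2}$. If $\eps_*$ is small, then $\sum_j\eps_j^\tau\le2\eps_0^\tau\le1/2$ and $\sum_j\eps_j^{1/4}\le2\eps_0^{1/4}$. Let $\cY$ be the parabolic H\"older space $C^{5/4,5/2}$ in $(t,x)$.

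Starting from $\bZ_0\equiv Z_*$, we construct times $t_j\in\cT$ and classical solutions $\bZ_j$ on $[t_j,t_0+1]$ such that
\begin{equation}\label{eq:ind}
\cE(Z(t_j)|\bZ_j(t_j))\le\eps_j,\qquad t_j<t_{j+1}<t_j+\eps_j^\tau,\qquad\|\bZ_{j+1}-\bZ_j\|_{\cY}\le C_4\eps_j^{1/4}.
\end{equation}
The last norm is taken over $[t_{j+1},t_0+1]$, and $C_4$ does not depend on $j$ or $\eps$.

Suppose that the construction has reached the index $j$. Then $t_j+\eps_j^\tau\le t_0+1/2$ and $\|\bZ_j-Z_*\|_\cY\le2C_4\eps_0^{1/4}$. For small $\eps_*$ the solution $\bZ_j$ therefore stays within $\frac12\min\{\delta_0,\delta_1\}$ of $Z_*$ in $\cX$, where $\delta_0$ is taken from Lemma~\ref{lem:schauder}. Lemma~\ref{lem:stab} gives
\begin{equation}\label{eq:stabj}
\cE(Z(t)|\bZ_j(t))+\int_{t_j}^t\cF(Z|\bZ_j)\le C_2\eps_j\qquad\text{for }t\in\cT\cap[t_j,t_0+1].
\end{equation}
So $\cF(Z|\bZ_j)\le2C_2\eps_j^{1-\tau}$ on a subset of $]t_j,t_j+\eps_j^\tau[$ of positive measure. In this subset we choose $t_{j+1}\in\cT$ at which Lemma~\ref{lem:restart} applies. With $\Lambda=\eps_j^{-2\tau}$ we obtain $\psi_j\in\cX$ such that
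\begin{align*}
\|\psi_j\|_\cX&\le C\eps_j^{1/2-2\tau l}\le C\eps_j^{1/4},\\
\cE\big(Z(t_{j+1})\,\big|\,\bZ_j(t_{j+1})+\psi_j\big)&\le C\big(\eps_j^{1+\tau}+\eps_j^{(1-\tau)q/2}\big)\le2C\eps_j^{1+\tau}\le\eps_{j+1}.
\end{align*}
The last step again uses that $\eps_*$ is small. Let $\bZ_{j+1}$ be the classical solution with value $\bZ_j(t_{j+1})+\psi_j$ at time $t_{j+1}$. Lemma~\ref{lem:schauder} provides this solution and the last estimate in \eqref{eq:ind}. This completes the induction.

By \eqref{eq:ind} the times $t_j$ increase to some $t_\infty\le t_0+2\eps_0^\tau$. On $[t_\infty,t_0+1]$ the functions $\bZ_j$ converge in $\cY$ to a classical solution $\bZ_\infty$ with $\|\bZ_\infty-Z_*\|_\cY\lesssim\eps^{1/4}$. For $t\in\cT$ in this interval, \eqref{eq:stabj} gives $\cE(Z(t)|\bZ_\infty(t))=0$. This means that $Z(t)\in U_\rho$ and $Z(t)=\bZ_\infty(t)$ almost everywhere.

Finally, (B4) with $\xi=0$ shows that $\int_\Omega h(Z)$ is nonincreasing on $\cT$. So the argument applies with $t_0$ replaced by any later time in $\cT$. The resulting intervals overlap and cover all later times.
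\end{proof}

Before returning to the non-isothermal model we record a consequence for isothermal cross diffusion.

\begin{corollary}\label{cor:iso}
Let $d$ be arbitrary, $\cZ=[0,\infty[^n$, $R=0$ and $h(u)=\sum_i\pi_iu_{*,i}\LB(u_i/u_{*,i})$ with $\pi_i,u_{*,i}>0$. Let $\M$ be smooth, symmetric and positive definite near $u_*$. Suppose that $u$ satisfies {\rm(B2)}, {\rm(B4)} and $\int_\Omega u(t)=u_*$, and that $\sqrt{u_i}\in L^2_{\rm loc}(H^1)$ with $p\gtrsim\sum_i|\nabla\sqrt{u_i}|^2$. Then $u$ is classical after a finite time and converges to $u_*$ exponentially in $\cX$.
\end{corollary}

\begin{proof}
Condition (B3) holds with $g=1+\sum_i\sqrt{u_i}$ and $q>2$ close to $2$. The logarithmic Sobolev inequality gives $\int_\Omega p\gtrsim\int_\Omega h$. So the entropy decays exponentially, and Theorem~\ref{thm:eps} applies.
\end{proof}

This covers the Shigesada--Kawasaki--Teramoto system with any number of species, detailed balance, positive linear diffusion and no reactions. It applies to all mass-conserving renormalized solutions that satisfy the entropy inequality between almost all pairs of times.

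\section{Global existence of solutions and convergence to equilibrium}\label{s:glob}

We now assume (A1)--(A3) and prove Theorem~\ref{thm:main}.

\subsection{Global existence of solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}]
\emph{Step 1: Approximation.} Let $\cK_\delta=[\delta,1/\delta]^{I+1}$, with $\delta$ so small that $Z_*$ is in the interior of $\cK_{2\delta}$. Choose a smooth $\zeta_\delta$ with $0\le\zeta_\delta\le1$ that equals $1$ on $\cK_{2\delta}$ and is supported in the interior of $\cK_\delta$.

The function $(Z-Z_*)\cdot\D h(Z)$ tends to infinity as $Z$ leaves the compact subsets of $\cO$. Indeed, it is at least $h$, and on compact subsets of $\hO$ it equals $\sum_i(u_i-u_{*,i})\ln u_i+O(1)$. Denote its infimum over $\cO\setminus\cK_{2\delta}$ by $\eps_\delta^{-2}$, so that $\eps_\delta\to0$. Put
\[
B_\delta=\zeta_\delta B+(1-\zeta_\delta)\kappa(e)\Id,\qquad R_\delta=\zeta_\delta R+\eps_\delta(Z_*-Z).
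\]
Let $Z_0^\delta$ be the pointwise projection of $Z_0$ onto $\cK_\delta$. By \eqref{eq:hgrowth} and dominated convergence, $Z_0^\delta\to Z_0$ and $h(Z_0^\delta)\to h(Z_0)$ in $L^1$.

Lemma~\ref{lem:approx} provides a global weak solution $Z^\delta$, with values in $\cK_\delta$, of the system with data $B_\delta,R_\delta,Z_0^\delta$. It lies in $L^2_{\rm loc}(H^1)\cap H^1_{\rm loc}((H^1)^*)$, so the chain rule holds. Thus \eqref{eq:sol} is an equality for all $s<t$ and all perturbed entropies, with $\cD_\eta$ replaced by
\begin{equation}\label{eq:Ddelta}
(E_\eta X+W_\eta)\cdot B_\delta X-\partial_t\eta+a\big(\zeta_\delta Q+\eps_\delta(Z-Z_*)\cdot\D h\big)-(h\,\D a+\D\xi)\cdot R_\delta .
\end{equation}
For $\eta=h$ we obtain, uniformly in $\delta$,
\begin{equation}\label{eq:apriori}
\sup_t\cH(Z^\delta(t))+\int_0^\infty\!\!\int_\Omega\Big(\kappa(e^\delta)|X^\delta|^2+\eps_\delta(Z^\delta-Z_*)\cdot\D h(Z^\delta)\Big)\le C .
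\end{equation}
In particular, the set $\{Z^\delta\notin\cK_{2\delta}\}$ has space-time measure at most $C\eps_\delta$. Along a subsequence, $\zeta_\delta(Z^\delta)\to1$ almost everywhere.

\emph{Step 2: Compactness.} Fix $T>0$. By \eqref{eq:X} and \eqref{eq:apriori}, $Y^\delta$ is bounded in $L^2(0,T;H^1)$. Let $\varphi$ be smooth with compact support in $\hO$. Then $\varphi(Z^\delta)$ is bounded in $L^2(0,T;H^1)$. By the chain rule, its time derivative is the sum of the divergence of a field bounded in $L^2$ and a function bounded in $L^1$. The Aubin--Lions lemma \cite[Cor.~4]{Sim87} shows that $\varphi(Z^\delta)$ is precompact in $L^2({]0,T[}\times\Omega)$.

The sublevel sets of $h$ are compact in $\hO$, and $\cH(Z^\delta)$ is bounded. A diagonal argument therefore gives a subsequence and a function $Z$ with values in $\hO$ such that $Z^\delta\to Z$ almost everywhere and $Y^\delta\rightharpoonup Y$ in $L^2(0,T;H^1)$ for all $T$.

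We claim that $h(Z^\delta)$ is equi-integrable on $]0,T[\times\Omega$. At each time, $G(Z^\delta)$ is bounded by a fixed constant on half of $\Omega$. So \eqref{eq:G} and \eqref{eq:apriori} bound it in $L^2(0,T;H^1)$. The times at which $\|G(Z^\delta)\|_{H^1}>A$ have measure at most $CA^{-2}$, and $\cH(Z^\delta)\le C$ at these times. At all other times \eqref{eq:G} gives
\[
\int_{\{h(Z^\delta)>\Lambda\}}h(Z^\delta)\dd x\le\Lambda^{1-q'/q}\int_\Omega h(Z^\delta)^{q'/q}\dd x\le C\Lambda^{1-q'/q}A^{q'}.
\]
Letting first $\Lambda\to\infty$ and then $A\to\infty$ proves the claim.

After passing to a further subsequence, there is a set $\cT\ni0$ of full measure such that, for $t\in\cT$, we have $Z^\delta(t)\to Z(t)$ almost everywhere and in $L^1$, and $h(Z^\delta(t))\to h(Z(t))$ in $L^1$. The conservation laws follow from
\[
\Pi\int_\Omega(Z^\delta(t)-Z_*)=\exp(-\eps_\delta t)\,\Pi\int_\Omega(Z^\delta_0-Z_*)\to0 .
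\]

\emph{Step 3: Passage to the limit.} Let $\eta$ be admissible and let $s<t$ be in $\cT$. The terms at the times $s$ and $t$ converge because $\eta-h$ is bounded and continuous. By Step 1, $B_\delta(Z^\delta)\to B(Z)$ and $R_\delta(Z^\delta)\to R(Z)$ almost everywhere.

Since $\eta$ is admissible and $E_\eta\ge0$, we have $E_\eta y\cdot B_\delta y\ge0$. By \eqref{eq:X}, the term $E_\eta X^\delta\cdot B_\delta X^\delta$ is thus a nonnegative quadratic form in $\nabla Y^\delta$ whose coefficients converge almost everywhere. Its integral is lower semicontinuous, by Egorov's theorem and the weak convergence of $\nabla Y^\delta$.

The term with $W_\eta$ is linear in $\nabla Y^\delta$, with uniformly bounded coefficients that converge almost everywhere. Hence its integral converges. The terms $\partial_t\eta$ and $(h\,\D a+\D\xi)\cdot R_\delta$ converge by dominated convergence. Fatou's lemma applies to $a\zeta_\delta Q$, and the remaining term in \eqref{eq:Ddelta} is nonnegative. This proves \eqref{eq:sol}. The case $\eta=h$, $s=0$ gives the integrability of $P+Q$.
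\end{proof}

\begin{remark}
Suppose that $B_{0i}=0$ for $i\ge1$. Then the approximate energy equation satisfies the maximum principle, so bounds $0<\underline e\le e_0\le\overline e$ persist for the solutions constructed above. Outside $[\underline e,\overline e]$ we may then modify $\hat s$ and $B$ freely. For such data the power laws $\hat s=c\,e^\sigma$, including the case $\sigma=1/2$ analyzed in \cite{HHMM}, are therefore covered as well.
\end{remark}

\subsection{Weak-strong uniqueness}\label{ss:wsu}

The entropy grows sublinearly in $e$, so its production does not control a truncation of the function $e$. We therefore weight the relative entropy by the temperature of the classical solution, as in \cite{FN12}. This removes the linear term in $e$ from the part that has to be truncated.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
Let $\bZ$ be the classical solution and $\vartheta=\partial_eS(Z_*)/\partial_eS(\bZ)$. Then
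\[
f:=\vartheta h(Z|\bZ)-h(Z)=(1-\vartheta)S(Z)+c(t,x)\cdot u+c_0(t,x)
\]
with coefficients $c,c_0$ of class $C^1$. Let $\ell=\ln(3+\sum_iu_i+e+1/e)$. Fix a smooth $\chi_0:\R\to[0,1]$ that equals $1$ on $]-\infty,1]$ and $0$ on $[2,\infty[$, and put $\chi_j=\chi_0(j^{-1}\ln\ell)$. This function has compact support in $\hO$. The function
\[
\eta=h+\chi_jf=(1-\chi_j)h+\chi_j\vartheta h(\cdot|\bZ)
\]
is a perturbed entropy with $a=1+\chi_j(\vartheta-1)\ge a_0:=\min\{1,\min\vartheta\}$.

Write $|\D\varphi|_*=|L^{-\top}\D\varphi|$ and $|\D^2\varphi|_*=|L^{-\top}\D^2\varphi\,L^{-1}|$. By \eqref{eq:hess}, up to constants these norms are obtained by weighting each $\partial_{u_i}$ with $\sqrt{u_i}$ and each $\partial_e$ with $e/\sqrt N$. Using $N\lesssim\exp\ell$ and $e\hat s'\simeq1+e^\sigma$, direct differentiation gives
\[
|f|\lesssim N\ell,\qquad|\D f|_*\lesssim N^{1/2}\ell,\qquad|\D\ell|_*\lesssim N^{-1/2},\qquad|\D^2\ell|_*\lesssim N^{-1}.
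\]
Hence $|\D\chi_j|_*\lesssim(j\ell)^{-1}N^{-1/2}$ and $|\D^2\chi_j|_*\lesssim(j\ell N)^{-1}$. Since $\D^2f=(\vartheta-1)\bH$, we obtain
\[
|E_\eta-a\,\Id|\le2|\D\chi_j|_*|\D f|_*+|f|\,|\D^2\chi_j|_*\lesssim1/j .
\]
The condition number of $B$ is bounded. So for large $j$ we have $E_\eta y\cdot By\ge\frac{a_0}2\,y\cdot By$, and $\eta$ is admissible.

Choose open convex sets $V\Subset V'\Subset\cO$ such that $V$ contains $Z_*$ and the range of $\bZ$. Fix $j$ so large that in addition $\chi_j=1$ on $V'$, and take $\cN$ from Lemma~\ref{lem:local}. On $\{Z\in V\}$ we have $\eta=\vartheta h(Z|\bZ)\simeq|Z-\bZ|^2$, and hence $\cD_\eta-\cN\ge-C\eta$. On $\{Z\notin V\}$ both $h(Z)$ and $h(Z|\bZ)$ are bounded below by a positive constant, by convexity, and so is $\eta$. There \eqref{eq:D2} gives
\[
\cD_\eta-\cN\ge\tfrac{a_0}2P-C(1+\sqrt P)\ge-C'\eta ,
\]
because the lower-order terms without a sign are supported in $\{Z\in\supp\chi_j\}$. Now \eqref{eq:sol} yields $\int_\Omega\eta(t)\le C\int_0^t\int_\Omega\eta$ for $t\in\cT\cap[0,T]$. By Gronwall's lemma $\eta=0$, that is, $Z=\bZ$.
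\end{proof}

\subsection{Convergence to equilibrium}

We first fix $\rho$. Near $Z_*$ we have $Q\gtrsim|(\Id-\Pi)\D h|^2$. The linear map $z\mapsto(\Pi z,(\Id-\Pi)\bH_*z)$ is injective, because $z\cdot\bH_*z=0$ on its kernel. So there is $\rho>0$ such that $\overline U_{3\rho}\subset\cO$ and
\begin{equation}\label{eq:localQ}
h(Z)\lesssim|Z-Z_*|^2\lesssim|\Pi(Z-Z_*)|^2+Q(Z)\qquad\text{for }Z\in U_\rho .
\end{equation}
With this $\rho$, every dissipative solution satisfies (B1)--(B4) for $\cZ=\hO$, $p=P+Q$ and $g=G(Z)$. Indeed, (B3) is \eqref{eq:G}, and $h+\xi$ is admissible whenever $\xi$ is supported in $\overline U_{2\rho}$ and $|\D^2\xi|$ is small. The constants do not depend on the solution.

\begin{proposition}[Entropy entropy-production estimate]\label{prop:eep}
For every $\cH_0<\cH_{\rm b}$ there is $K>0$ such that $\cP(Z)\ge K\cH(Z)$ for all $Z:\Omega\to\hO$ with $Y\in H^1$, $\Pi\int_\Omega Z=\Pi Z_*$ and $\cH(Z)\le\cH_0$.
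\end{proposition}

\begin{proof}
Otherwise there are such states $Z^j$ with $\cP_j<\cH_j/j$, where $\cP_j=\cP(Z^j)$ and $\cH_j=\cH(Z^j)$. Then $\nabla Y^j\to0$ in $L^2$, while $Y^j$ is bounded in $L^1$. Along a subsequence, $Z^j$ converges almost everywhere to a constant $Z^\infty\in\hO$.

By \eqref{eq:G}, $G(Z^j)\to G(Z^\infty)$ in $H^1$ and hence in $L^q$. Therefore $h(Z^j)\to h(Z^\infty)$ and $Z^j\to Z^\infty$ in $L^1$. It follows that $\Pi Z^\infty=\Pi Z_*$ and $h(Z^\infty)<\cH_{\rm b}$. Fatou's lemma gives $Q(Z^\infty)=0$. Thus $Z^\infty=Z_*$ and $\cH_j\to0$.

We have $\cE(Z^j|Z_*)\simeq\cH_j$ and $\cF(Z^j|Z_*)\lesssim\cP_j\le\cH_j$. So \eqref{eq:far} gives
\begin{equation}\label{eq:eep1}
\int_{\{Z^j\notin U_\rho\}}h(Z^j)\lesssim\cH_j^{q/2}.
\end{equation}
Let $v^j=\chi(Z^j)(Z^j-Z_*)$, so that $\|\nabla v^j\|_{L^2}^2\lesssim\cP_j$. Outside $U_\rho$ we have $|Z-Z_*|\lesssim h(Z)$. The conservation laws therefore give
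\[
\Big|\Pi\int_\Omega v^j\Big|=\Big|\Pi\int_\Omega(1-\chi(Z^j))(Z^j-Z_*)\Big|\lesssim\cH_j .
\]
By \eqref{eq:localQ} and Poincar\'e's inequality,
\[
\int_{\{Z^j\in U_\rho\}}h(Z^j)\lesssim\|\Pi v^j\|_{L^2}^2+\cP_j\lesssim\cH_j^2+\cP_j .
\]
Adding \eqref{eq:eep1} yields $\cH_j\lesssim\cH_j^{q/2}+\cH_j^2+\cH_j/j$. This is impossible, since $0<\cH_j\to0$ and $q>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(iii)}]
Apply Proposition~\ref{prop:eep} to $Z_*+\eps z$, with $z$ smooth and $\Pi\int_\Omega z=0$, and let $\eps\to0$. This shows $\lambda_*>0$.

By \eqref{eq:sol} with $\eta=h$, the function $\cH(t)=\cH(Z(t))$ is nonincreasing on $\cT$. Proposition~\ref{prop:eep} then gives $(1+K(t-s))\cH(t)\le\cH(s)$ for $s<t$ in $\cT$. Iterating this along finer and finer partitions, we obtain $\cH(t)\le\exp(-Kt)\cH(0)$.

Choose $T_*\ge2$ with $\exp(-K(T_*-2))\cH_0\le\eps_*$. For $t\ge T_*$ apply Theorem~\ref{thm:eps} with some $t_0\in\cT\cap{]t-2,t-1[}$. This shows that $Z$ is classical on $[T_*,\infty[$ and that $z=Z-Z_*$ satisfies
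\begin{equation}\label{eq:rough}
\|z(t)\|_\cX\le C\exp(-Kt/4).
\end{equation}

It remains to improve the rate. Enlarge $T_*$ so that $\|z(t)\|_\cX\le\delta_0$ for $t\ge T_*$. Taylor expansion of $h$, $\bH\M\bH$ and $Q$ at $Z_*$, together with \eqref{eq:gap}, gives
\[
-\frac{\mathrm d}{\mathrm dt}\cH=\cP\ge\big(2\lambda_*-C\|z\|_{L^\infty}\big)\cH .
\]
By \eqref{eq:rough} the error is integrable in time, so $\|z(t)\|_{L^2}\le C\exp(-\lambda_*t)$. Now \eqref{eq:smooth} gives
\[
\|z(t+1)\|_\cX\le C\exp(-\lambda_*t)+C\|z(t)\|_\cX^2 .
\]
This improves any decay rate $r>0$ in $\cX$ to $\min\{2r,\lambda_*\}$. Starting from \eqref{eq:rough}, we reach $\lambda_*$ in finitely many steps.
\end{proof}

\appendix
\section{Appendix}

In both lemmas $A=\M\,\D^2h$ is the diffusion matrix.

\begin{lemma}[Classical solutions near equilibrium]\label{lem:schauder}
Assume {\rm(B1)}. There are $\delta_0,C>0$ such that for every $v\in\cX$ with $\|v\|_\cX\le\delta_0$ the system \eqref{eq:sys2} has a classical solution $Z_*+z_v$ on $[0,1]$ with $z_v(0)=v$ and values in $U_\rho$. We have $z_0=0$ and
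\begin{equation}\label{eq:smooth}
\|z_v-z_{v'}\|_\cY\le C\|v-v'\|_\cX,\qquad\|z_v(1)\|_\cX\le C\big(\|v\|_{L^2}+\|v\|_\cX^2\big).
\end{equation}
On every time interval, classical solutions with values in $U_\rho$ are determined by their initial values.
\end{lemma}

\begin{proof}
For $z=Z-Z_*$ the system reads
\[
\partial_tz-A_*\Delta z-\D R_*z=F(z):=\dv\big((A(Z_*+z)-A_*)\nabla z\big)+R(Z_*+z)-\D R_*z,\qquad\partial_\nu z=0 .
\]
The matrix $A_*$ is a product of two symmetric positive definite matrices. Hence it is diagonalizable with positive eigenvalues. After a linear change of variables, the left-hand side consists of heat operators coupled only in zeroth order.

By Schauder theory for the Neumann problem \cite[Thm.~IV.5.3]{LSU}, the linear system with right-hand side in $C^{1/4,1/2}$ and initial value in $\cX$ has a unique solution in $\cY$. This solution depends boundedly on the data. For small $z,z'\in\cY$ we have
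\[
\|F(z)-F(z')\|_{C^{1/4,1/2}}\lesssim(\|z\|_\cY+\|z'\|_\cY)\|z-z'\|_\cY .
\]
The contraction principle gives $z_v$ and the first estimate.

For the second estimate, split $z_v$ into the solution of the homogeneous linear system with initial value $v$ and a remainder. An expansion in Neumann eigenfunctions bounds the first part at time $1$ by $C\|v\|_{L^2}$. The remainder is bounded by $C\|F(z_v)\|_{C^{1/4,1/2}}\lesssim\|v\|_\cX^2$. Uniqueness follows from Lemma~\ref{lem:local} and Gronwall's lemma.
\end{proof}

\begin{lemma}[The approximate problem]\label{lem:approx}
Let $A_\delta=L^{-1}B_\delta L=\zeta_\delta A+(1-\zeta_\delta)\kappa(e)\Id$. The system $\partial_tZ=\dv(A_\delta(Z)\nabla Z)+R_\delta(Z)$ with no-flux boundary conditions and initial value $Z_0^\delta$ has a global weak solution $Z\in L^2_{\rm loc}(H^1)\cap H^1_{\rm loc}((H^1)^*)$ with values in $\cK_\delta$.
\end{lemma}

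\begin{proof}
Extend $\kappa$ from $[\delta,1/\delta]$ to $\R$ by constants. Then $A_\delta$ and $R_\delta$ are defined and continuous on $\R^{I+1}$, and $A_\delta$ is bounded.

There is a smooth function $\tilde h$ on $\R^{I+1}$ with $\D^2\tilde h\simeq\Id$ and $\tilde h=h$ near $\cK_\delta$. To construct it, take a smooth uniformly convex body in $\cO$ that contains $\cK_\delta$ in its interior, for instance a sublevel set of $\sum_i(Z_i-\ln Z_i)$. Multiply $h$ by a cut-off function that equals $1$ near this body, and add a large multiple of the mollified squared distance to the body.

Outside $\cK_\delta$ the matrix $A_\delta$ is a positive multiple of the identity. Hence $A_\delta(\D^2\tilde h)^{-1}$ is bounded and uniformly positive definite. The map $Z\mapsto\tilde\mu=\D\tilde h(Z)$ is a bi-Lipschitz diffeomorphism of $\R^{I+1}$.

We apply Galerkin's method to $\tilde\mu$, using the projection $\pi_j$ onto the first $j$ Neumann eigenfunctions. Testing with $\tilde\mu_j$ bounds $\tilde\mu_j$ and $Z_j=(\D\tilde h)^{-1}(\tilde\mu_j)$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The equation then bounds $\partial_t\pi_jZ_j$ in $L^2(0,T;(H^1)^*)$. Since $Z_j-\pi_jZ_j\to0$ in $L^2(0,T;L^2)$, the Aubin--Lions lemma makes $Z_j$ precompact in this space. Any limit point is a weak solution.

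Finally, test the equation for the component $Z_i$ with $(Z_i-1/\delta)^+$ and with $-(\delta-Z_i)^+$. Where these functions do not vanish, the equation is $\partial_tZ_i=\dv(\kappa\nabla Z_i)+\eps_\delta(Z_{*,i}-Z_i)$. Since $Z_*$ and $Z_0^\delta$ take values in $\cK_\delta$, both test functions vanish identically.
\end{proof}

\end{document}
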